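\documentclass[a4paper,UKenglish]{article}

\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\le\leqslant
\let\ge\geqslant

\title{Basis Number of Graphs Excluding Minors,\\ Without the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph has \emph{basis number} at most~$k$ if its cycle space has a basis in which no edge occurs more than~$k$ times.
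  Geniet and Giocanti showed that this parameter is bounded on graphs with no $H$ minor.
  Their proof rests on the Graph Minor Structure Theorem, and they asked for one that does not.

  We give a short such proof, with no tree-decompositions and no surfaces.
  It contracts a small set of vertices and lifts cycles back at random.
  All it needs about excluded minors is the linear bound on the number of edges and the separator theorem of Alon, Seymour and Thomas.
  The resulting bound is $O(|H|^{1296})$, where the earlier one was $O(|H|^{32210})$.
\end{abstract}

\section{Introduction}
The edge sets of the cycles of a graph~$G$ span a vector space over~$\Ff_2$, its \emph{cycle space}.
The \emph{congestion} of a family of cycles is the largest number of its members sharing an edge.
Following Schmeichel~\cite{Sch}, the least congestion of a basis of the cycle space is called the \emph{basis number} of~$G$ and written $\bn(G)$.

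Mac Lane~\cite{Mac} proved that $\bn(G)\le 2$ if and only if~$G$ is planar.
The parameter is unbounded in general, but bounded on each fixed surface~\cite{Sch,LM}.
Improving on Freedman and Hastings~\cite{FH}, Knauer~\cite{Kna} obtained the optimal bounds $O(\log n)$ for $n$-vertex graphs and $O(\log g)$ for graphs of genus~$g$.
For excluded minors, Geniet and Giocanti established the following.

\begin{theorem}[{\cite[Theorem~1.3]{GG}}]\label{thm:GG}
  For every graph~$H$, the basis number of the graphs with no $H$ minor is bounded by a function of~$|H|$.
\end{theorem}

They start from the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS}.
Vortices are then handled by topological arguments, and clique-sums by extending machinery of Boja\'nczyk and Pilipczuk~\cite{BP}, which includes Simon's factorisation forests.
This gives a doubly exponential function.
It drops to $O(|H|^{32210})$ once one brings in the work of Miraftab, Morin and Yuditsky~\cite{MMY} on path-decompositions and the polynomial structure theorem of Gorsky, Seweryn and Wiederrecht~\cite{GSW}.
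To our knowledge, these are the only proofs available, and the last section of~\cite{GG} asks for one that avoids the structure theorem.

We prove Theorem~\ref{thm:GG}, in its polynomial form, with none of these tools.

\begin{theorem}\label{thm:main}
  Every graph with no $K_t$ minor has basis number $O(t^{1296})$.
\end{theorem}

A graph with no $H$ minor has no $K_{|H|}$ minor, so this implies Theorem~\ref{thm:GG}.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
We argue by induction.
Contract a small connected set~$P$ to a vertex~$q$, take a basis of the smaller graph, extend through~$P$ the cycles that visit~$q$, and add the few missing cycles near~$P$.
The added cycles raise the congestion, so each step has to regain a little room.
We regain it by choosing at random how each cycle crosses~$P$.

For this to work, the induction hypothesis must control more than single edges.
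For every set~$u$ of edges at a vertex of small degree, we bound the number of cycles that use exactly one edge of~$u$.
The bound grows slowly with~$|u|$.
Two kinds of sets~$P$ can then be contracted safely: those with fewer neighbours than one of their own vertices, and those that cannot be cut cheaply at a single vertex.
If neither kind occurs, every small set~$P$ is left by at least about $|P|^{12/13}$ edges.
With an excluded minor, the separator theorem produces a small set that is left by fewer.

Several ingredients have precedents.
Sharing the load between two parallel edges, as in~\cite{BBBMM}, is the simplest case of our lifting.
Replacing virtual edges by paths is central to~\cite{GG}, the use of Menger's theorem to spread such paths comes from~\cite{BP}, and random choices of cycle bases appear in~\cite{FH,Kna}.
Section~\ref{sec:boundary} is modelled on well-linked decompositions~\cite{Rac,CKS}.
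The contraction trick in Claim~\ref{clm:components} is a standard one, see~\cite{NSTW}.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and lists the results we quote.
Section~\ref{sec:contract} states the induction hypothesis and treats the two kinds of contraction.
Section~\ref{sec:boundary} derives the lower bound on boundaries.
The excluded minor enters only in Section~\ref{sec:minors}, where the proof is completed.
Section~\ref{sec:discussion} comments on the bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are finite and simple; loops and repeated edges are discarded after a contraction.
For a set~$X$ of vertices, $N(X)$ is the set of vertices outside~$X$ with a neighbour in~$X$, $\delta(X)$ is the set of edges with exactly one end in~$X$, and $d(X)=|\delta(X)|$.
The number of edges between disjoint sets $X$ and~$Y$ is $e(X,Y)$.
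We write $v$ for $\{v\}$, so $d(v)$ is the degree of~$v$.
A \emph{block} is a maximal $2$-connected subgraph or a bridge.

We quote two facts about excluded minors.

\begin{theorem}[Kostochka~\cite{Kos}, Thomason~\cite{Tho}]\label{thm:edges}
  An $n$-vertex graph with no $K_t$ minor has $O(t\sqrt{\log t}\cdot n)$ edges.
\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas~\cite{AST}]\label{thm:separator}
  An $n$-vertex graph with no $K_t$ minor has a set of at most $t^{3/2}\sqrt n$ vertices whose deletion leaves components with at most $2n/3$ vertices.
\end{theorem}

We also use the Chernoff bound~\cite[Theorem~2.1]{JLR}: a sum~$\xi$ of independent indicator variables satisfies, for $\lambda>0$,
\[ \Pr(\xi\ge \Ex\xi+\lambda)\le \exp\Big(-\frac{\lambda^2}{2\,\Ex\xi+2\lambda/3}\Big). \]

\subsection{Basis number}
Sets of edges are added by symmetric difference, written~$\oplus$, and $\ip zu\in\{0,1\}$ is the parity of $|z\cap u|$.
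A \emph{cycle} is always a connected $2$-regular subgraph, identified with its edge set.
Given a family~$\Bb$ of cycles, the \emph{load} of an edge set~$u$ is
\[ \|u\|=\sum_{z\in\Bb}\ip zu. \]
A generating family contains a basis.
So to bound $\bn(G)$ it is enough to find one in which every single edge has small load.
Every cycle meets every cut $\delta(X)$ evenly, hence $\|u\oplus\delta(X)\|=\|u\|$.
In particular, a subset of $\delta(v)$ has the same load as its complement in $\delta(v)$.

\begin{lemma}\label{lem:four}
  If $A_1,\dots,A_4$ are disjoint subsets of $\delta(v)$, then
  \[ \|A_1\|+\|A_2\|+\|A_3\|+\|A_4\|\le \|A_1\cup A_2\|+\|A_1\cup A_3\|+\|A_1\cup A_4\|. \]
\end{lemma}
\begin{proof}
  A cycle through~$v$ has two edges in $\delta(v)$.
  If they lie in two different sets~$A_i$, the cycle contributes~$2$ to each side.
  If exactly one of them lies in $A_1\cup\dots\cup A_4$, it contributes~$1$ on the left and at least~$1$ on the right.
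  Any other cycle contributes~$0$ on the left.
\end{proof}

\section{Contracting a small set}\label{sec:contract}

\subsection{Good families}
Fix an integer $r\ge300$, and put
\[ c=r^{12},\qquad K=r^{18},\qquad \varphi(x)=K+c\Big(x-\frac{x^2}{4r}\Big). \]
On $[0,2r]$ the function~$\varphi$ is concave and increases from $K$ to $K+cr$.
On $[0,r]$ its slope is at least $c/2$.
Every random variable~$\xi$ with finitely many values satisfies
\begin{equation}\label{eq:jensen}
  \Ex\,\varphi(\xi)=\varphi(\Ex\xi)-\frac{c}{4r}\,\Var\,\xi.
\end{equation}

A \emph{test} of a graph is a set of at most one edge, or a subset of $\delta(v)$ for a vertex~$v$ of degree at most~$r$.
A family of cycles is \emph{good} if it generates the cycle space and
\[ \|u\|\le\varphi(|u|)\qquad\text{for every test } u. \]
A graph with a good family has basis number at most $\varphi(1)\le 2r^{18}$.

Call a graph \emph{critical} if it has no good family while all its minors with fewer vertices have one.
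A critical graph is connected.
It also has more than~$r$ vertices, since otherwise any basis made of cycles has at most $r^2\le K$ members and is good.
\emph{In this section and the next, $G$ is a critical graph.}

\subsection{Lifting cycles}
Let $P$ be a set of at least two vertices such that $G[P]$ is connected.
Let $G/P$ be obtained by contracting~$P$ to a vertex~$q$, and fix a good family~$\Bb$ of $G/P$.
Let $G_P$ be the subgraph formed by the edges with at least one end in~$P$.

A \emph{routing} is a tree $T\subseteq G_P$ that meets~$P$ and has every $w\in N(P)$ as a leaf.
We denote by $e_w$ the edge of~$T$ at~$w$.
A cycle~$z$ of $G/P$ \emph{lifts} to a cycle $z^T$ of~$G$: if $z$ contains $qw$ and $qw'$, replace these two edges by the path of~$T$ from $w$ to~$w'$.
For $u\subseteq E(G)$, put
\[ \|u\|_T=\sum_{z\in\Bb}\ip{z^T}{u}. \]

This quantity is a load in $G/P$.
Choose any vertex $b\in P$ of~$T$ as a root.
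The \emph{shadow} of~$u$ is the set $u'\subseteq E(G/P)$ consisting of $u\setminus E(G_P)$ and of the edges $qw$ for which the path of~$T$ from $w$ to~$b$ meets~$u$ oddly.
The path from $w$ to~$w'$ is the sum of the paths from $w$ and $w'$ to~$b$.
Hence $\ip{z^T}u=\ip z{u'}$, and
\[ \|u\|_T=\|u'\|. \]

A set $u\subseteq E(G)$ is \emph{active} if some cycle of~$G_P$ meets it oddly.
We say that a random routing~$T$ \emph{passes} a test~$u$ of~$G$ if
\[
  \Ex\|u\|_T\le
  \begin{cases}
    \varphi(|u|)-c/(6r^2) & \text{when $u$ is active,}\\
    \varphi(|u|) & \text{otherwise.}
  \end{cases}
\]

\begin{lemma}\label{lem:lift}
  If at most $2r^2$ edges lie on cycles of~$G_P$, then no random routing passes all the tests of~$G$.
\end{lemma}
\begin{proof}
  Suppose that~$T$ does.
  Lift each member of~$\Bb$ using its own independent copy of~$T$.
  Add at most $2r^2$ cycles forming a basis of the cycle space of~$G_P$.
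  We show that the resulting family is good with positive probability, a contradiction.

  Consider the linear map that sends the edges of $G[P]$ to~$0$, the edges between $P$ and~$w$ to~$qw$, and every other edge to itself.
  It maps the cycle space of~$G$ to that of $G/P$, and each lift of~$z$ to~$z$.
  Its kernel on the cycle space of~$G$ lies in the cycle space of~$G_P$.
  Therefore our family generates the cycle space of~$G$.
  Moreover, any two lifts of~$z$ differ by a sum of cycles of~$G_P$.

  If a test~$u$ is not active, it follows that $\ip{z^T}u$ does not depend on~$T$.
  The added cycles contribute nothing, so the load of~$u$ is exactly $\Ex\|u\|_T\le\varphi(|u|)$.

  If~$u$ is active, the lifts contribute a sum of independent indicator variables with mean $\Ex\|u\|_T\le 2K$, and the added cycles contribute at most $2r^2$.
  So the load exceeds $\varphi(|u|)$ only if this sum exceeds its mean by $\lambda=c/(7r^2)$.
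  That has probability at most
  \[ \exp\big(-\lambda^2/(6K)\big)=\exp(-r^2/294)\le e^{-r}. \]
  Every active test contains an edge lying on a cycle of~$G_P$, and each edge belongs to at most $2^r+1$ tests.
  There are thus at most $2r^2(2^r+1)<e^r$ active tests, and the union bound concludes the proof.
\end{proof}

A test is \emph{inner} if it is contained in $\delta(a)$ for some $a\in P$, and \emph{outer} otherwise.

\begin{remark}\label{rem:outer}
  An outer test that avoids $E(G_P)$ is its own shadow, and is not active.
  Any other outer test~$u$ lies in $\delta(w)$ for some $w\in N(P)$ of degree at most~$r$.
  Its shadow is obtained by deleting the edges to~$P$, and adding $qw$ if $e_w\in u$.
  If~$u$ is active, it contains some but not all of the edges between $w$ and~$P$.
  In all cases, the shadow of an outer test~$u$ is a test of $G/P$ of size at most~$|u|$.
\end{remark}

\subsection{Sets with few neighbours}
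Our first contraction shows that no vertex sends many edges to a set of at most~$r$ vertices with few neighbours.

\begin{lemma}\label{lem:fan}
  If $|Q|\le r$ and $b\notin Q$, then $e(b,Q)\le|N(Q)\setminus\{b\}|$.
\end{lemma}
\begin{proof}
  Suppose not.
  Then $b\in N(Q)$, $|Q\cup N(Q)|\le2r$ and $|N(Q\cup\{b\})|<d(b)$.
  Let~$P$ be a minimal subset of $Q\cup\{b\}$ such that $b\in P$ and $|N(P)|<d(b)$.
  Then $|P|\ge2$, and $G[P]$ is connected by minimality.
  A vertex of~$G_P$ outside $Q\cup N(Q)$ is adjacent in~$G_P$ only to~$b$.
  So at most $2r^2$ edges lie on cycles of~$G_P$.

  A \emph{fan} is a union of paths of~$G_P$, one from~$b$ to each vertex of $N(P)$, that are disjoint except at~$b$.
  Every fan is a routing.

  \begin{claim}
    Let~$F$ be empty, or consist of one edge lying on a cycle of~$G_P$. Then some fan avoids~$F$.
  \end{claim}
  \begin{claimproof}
    Otherwise, by Menger's theorem, some set~$S$ with $b\notin S$ and $|S|<|N(P)|$ meets all paths from~$b$ to $N(P)$ in $G_P-F$.
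    Let $P'\subseteq P$ be the vertex set of the component of $G_P-F-S$ containing~$b$.
    Then $|N(P')|\le|S|+1\le|N(P)|$, so $P'=P$ by minimality.
    Take $w\in N(P)\setminus S$.
    All edges between $w$ and~$P$ belong to~$F$.
    So~$F$ consists of the only edge of~$G_P$ at~$w$, and this edge is on no cycle of~$G_P$, a contradiction.
  \end{claimproof}

  Choose one such fan for each~$F$, and let~$T$ be uniform among these at most $3r^2$ choices.
  Take~$b$ as the root, and let $u'$ be the shadow of a test~$u$.
  The paths of~$T$ are edge-disjoint, so $|u'|\le|u|$, strictly if~$u$ contains an edge of~$G_P$ outside~$T$.

  Furthermore, $u'$ is a test.
  This is clear if $|u|\le1$, and follows from Remark~\ref{rem:outer} if~$u$ is outer.
  If $u\subseteq\delta(a)$ with $a\in P\setminus\{b\}$, then $|u'|\le1$, because at most one path of~$T$ visits~$a$.
  In the remaining case $u\subseteq\delta(b)$ and $d(b)\le r$, so $u'\subseteq\delta(q)$ and $d(q)<r$.

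  Hence $\|u\|_T\le\varphi(|u'|)\le\varphi(|u|)$.
  If~$u$ is active, it contains an edge lying on a cycle of~$G_P$.
  With probability at least $1/(3r^2)$ the fan avoids this edge, and then $\varphi(|u'|)\le\varphi(|u|)-c/2$.
  So~$T$ passes every test, contrary to Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Sets with no cheap cut}
Call a non-empty set~$P$ of vertices \emph{small} if $|P|\le r$ and $d(P)\le r$.
For $e\in\delta(P)$, let $\mu(e)$ be the number of edges between~$P$ and the end of~$e$ outside~$P$.
These $\mu(e)$ edges merge into one when~$P$ is contracted, so we discount them: the \emph{weight} of~$e$ is
\[ \omega(e)=\mu(e)^{-1/2}, \]
and the weight of a set of edges is the sum of their weights.
For $X\subseteq P$, write $\partial X=\delta(X)\cap\delta(P)$.

\begin{lemma}\label{lem:cut}
  Every small set~$P$ with $|P|\ge2$ has a partition into non-empty sets $X$ and~$Y$ such that all edges between them share an end $a\in Y$, and
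  \[ e(X,Y)<\min\{\omega(\partial X),\,\omega(\partial Y)\}. \]
\end{lemma}
\begin{proof}
  If $G[P]$ is disconnected, take one of its components as~$X$; both weights are positive since~$G$ is connected.
  So assume that $G[P]$ is connected and has no such partition.
  The graph~$G_P$ has at most $2r^2$ edges.
  We contradict Lemma~\ref{lem:lift} by building a random routing that passes every test.
  As $d(q)\le r$, every subset of $\delta(q)$ is a test of $G/P$, and has load at most $K+cr$.

  \paragraph{The routing}
  Let $\varepsilon=1/(12r^2)$. We proceed in three steps.
  \begin{enumerate}
    \item For each $w\in N(P)$, choose $e_w$ uniformly among the edges between $w$ and~$P$.

    For a block~$B$ of $G[P]$ and a vertex~$v$ of~$B$, let $A_{B,v}$ be the set of edges $qw$ such that $e_w$ ends in the component of $G[P]-E(B)$ containing~$v$.
    Say that~$v$ is \emph{marked} in~$B$ if $A_{B,v}$ can be partitioned into two sets, each of load more than $4K/5$.
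    For fixed~$B$ the sets $A_{B,v}$ are disjoint, and $4\cdot 4K/5>3(K+cr)$.
    By Lemma~\ref{lem:four}, each block therefore has at most one marked vertex.

    \item Choose a vertex $v_B$ in each block~$B$.
    With probability $1-\varepsilon$, use the marked vertex in every block that has one.
    With probability~$\varepsilon$, draw a uniform vertex of~$P$ and use it in every block containing it.
    In the other blocks, choose $v_B$ arbitrarily.

    \item In each block~$B$, take a spanning tree of $B-v_B$, fixed in advance, and add a uniformly random edge of~$B$ at~$v_B$, independently for each block.
  \end{enumerate}
  The trees of the blocks form a spanning tree of $G[P]$.
  Together with the edges~$e_w$, they form our routing~$T$.

  \paragraph{Outer tests}
  By Remark~\ref{rem:outer}, an outer test~$u$ always satisfies $\|u\|_T\le\varphi(|u|)$.
  If it is active, then $e_w\notin u$ with probability at least $1/r$, in which case its shadow is smaller than~$u$.
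  This gains $c/(2r)$ in expectation, so~$T$ passes~$u$.

  \paragraph{Inner tests}
  Let $u\subseteq\delta(a)$ be a test with $a\in P$.
  Put $u_0=u\cap\delta(P)$, and take~$a$ as the root.
  For each block~$B$ containing~$a$, let $X_B$ be the component of $G[P]-a$ containing $B-a$.
  The edges between $a$ and~$X_B$ are exactly the edges of~$B$ at~$a$.
  We say that~$u$ \emph{splits}~$B$ if it contains some but not all of them.

  Let~$X$ be any union of sets~$X_B$, possibly empty, and let $Y=P\setminus X$.
  The sets $u_0\cup\partial X$ and $\partial Y\setminus u_0$ partition $\delta(P)$.
  Let $U_X$ be one of them of least weight, and put
  \[ n_X=|u_0|+e(a,X)\le 2r,\qquad m_X=|\{w\in N(P): e_w\in U_X\}|. \]
  By assumption, $\omega(\partial X)$ or $\omega(\partial Y)$ is at most $e(a,X)$.
  Therefore
  \begin{equation}\label{eq:size}
    \Ex\,m_X=\sum_{e\in U_X}\frac1{\mu(e)}\le\omega(U_X)\le n_X.
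  \end{equation}
  These numbers control the load as follows.
  \begin{itemize}
    \item[$(*)$] Suppose that, for each block~$B$ containing~$a$, the edges of $T\cap B$ at~$a$ are all in~$u$ or all outside~$u$.
    Let~$X$ be the union of the sets~$X_B$ of the first kind.
    Then $\|u\|_T\le\varphi(m_X)$.
  \end{itemize}
  Indeed, the shadow of~$u$ is then $\{qw: e_w\in u_0\cup\partial X\}$, and either this set or its complement in $\delta(q)$ has $m_X$ elements.

  \medskip\noindent\emph{Case 1: $u$ splits no block.}
  Then $(*)$ always applies, with the same set~$X$, and $n_X=|u|$.
  By~\eqref{eq:jensen} and~\eqref{eq:size},
  \[ \Ex\|u\|_T\le\varphi(\Ex\,m_X)\le\varphi(|u|). \]
  Suppose that~$u$ is active.
  Then so is~$U_X$, which equals $u\oplus\delta(X)$ or $u\oplus\delta(Y)$.
  Hence $U_X$ contains an edge~$e$ lying on a cycle of~$G_P$.
  This edge has $2\le\mu(e)\le r$, so $\omega(e)-1/\mu(e)\ge1/(3r)$.
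  Thus $\Ex\,m_X\le|u|-1/(3r)$, which gains $c/(6r)$.

  \medskip\noindent\emph{Case 2: $u$ splits some block.}
  Form a random set~$X$ by including each~$X_B$ with probability equal to the proportion of the edges of~$B$ at~$a$ that lie in~$u$.
  Do this independently for each block, and independently of Step~1.
  Then $\Ex\,n_X=|u|$.
  Also $\Var\,n_X\ge1$, since a split block with $x$ edges at~$a$ in~$u$ and $y$ outside~$u$ contributes $xy$ to the variance.
  Applying~\eqref{eq:size} for each value of~$X$, and then~\eqref{eq:jensen}, we get
  \[ \Ex\,\varphi(m_X)\le\Ex\,\varphi(n_X)\le\varphi(|u|)-\frac c{4r}. \]
  Since $\varepsilon cr=c/(12r)$, it is enough to prove that
  \begin{equation}\label{eq:cond}
    \Ex\|u\|_T\le\Ex\,\varphi(m_X)+\varepsilon cr
  \end{equation}
  conditionally on each outcome of Step~1.
  Fix such an outcome.

  Suppose first that~$a$ is marked in every split block.
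  Under the first option of Step~2, we have $v_B=a$ in all these blocks.
  Then $(*)$ applies, with~$X$ distributed as above.
  Under the second option, $\|u\|_T\le K+cr$.
  As $\varphi(m_X)\ge K$, this gives~\eqref{eq:cond}.

  Suppose now that~$a$ is not marked in some split block~$B$.
  We have $v_B=a$ with probability at least $\varepsilon/r$.
  Condition on this, and on the trees in all other blocks.
  This determines the part~$A$ of the shadow that lies in $A_{B,a}$.
  The whole shadow is either~$A$ or $A\cup(\delta(q)\setminus A_{B,a})$, according to whether the random edge of~$B$ is outside~$u$ or in~$u$.
  Each possibility has probability at least $1/r$.
  The two loads are $\|A\|$ and $\|A_{B,a}\setminus A\|$, and one of them is at most $4K/5$ because~$a$ is not marked.
  Consequently
  \[ \Ex\|u\|_T\le K+cr-\frac{\varepsilon}{r^2}\cdot\frac K5\le K, \]
  and~\eqref{eq:cond} holds again.
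\end{proof}

\section{Small sets have large boundaries}\label{sec:boundary}
Cycles play no further role: from here on we use only Lemmas~\ref{lem:fan} and~\ref{lem:cut}.
This section derives the following inequality from them.

\begin{proposition}\label{prop:boundary}
  There is a constant $\Lambda\ge1$, independent of $r$ and~$G$, such that every small set~$P$ satisfies $|P|\le\Lambda\,d(P)^{13/12}$.
\end{proposition}

Weights are at most~$1$, so the sets given by Lemma~\ref{lem:cut} satisfy $d(X)<d(P)$ and $d(Y)<d(P)$.
In particular they are small, and induction gives
\begin{equation}\label{eq:exp}
  |P|\le2^{d(P)}\qquad\text{for every small set } P.
\end{equation}
To do better, we exploit the fact that the new boundary edges share an end, by charging less for such edges.

Put $\alpha=0.95$, $\beta=0.99$ and $\gamma=13/12$, so that $1/\gamma<\alpha<\beta<1$.
A \emph{star} is a non-empty set of edges with a designated common end, its \emph{centre}.
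A \emph{star partition} for~$P$ is a partition of $\delta(P)$ into stars.
A star~$S$ in it has \emph{cost}
\[
  \psi_S=\begin{cases}|S|^\beta&\text{if its centre is in }P,\\ |S|^\alpha&\text{otherwise,}\end{cases}
\]
and the cost of the partition is $\Psi=\sum_S\psi_S$.
For small~$P$ we have $1\le d(P)\le\Psi^{1/\alpha}$, as~$G$ is connected and has more than~$r$ vertices.

\begin{lemma}\label{lem:stars}
  There is an absolute constant $\Psi_0$ with the following property.
  Let~$P$ be small with $|P|\ge2$, and let $X,Y$ be given by Lemma~\ref{lem:cut}.
  If~$P$ has a star partition of cost $\Psi\ge\Psi_0$, then $X$ and~$Y$ have star partitions whose costs satisfy $\Psi_X^\gamma+\Psi_Y^\gamma\le\Psi^\gamma$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:boundary} using Lemma~\ref{lem:stars}]
  Let $\Lambda=2^{\Psi_0^{1/\alpha}}$.
  We show by induction on~$|P|$ that $|P|\le\Lambda\Psi^\gamma$ for every star partition.
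  If $|P|=1$ this is trivial, and if $\Psi<\Psi_0$ it follows from~\eqref{eq:exp}.
  Otherwise $|P|=|X|+|Y|\le\Lambda(\Psi_X^\gamma+\Psi_Y^\gamma)\le\Lambda\Psi^\gamma$.
  The partition into single edges has cost $d(P)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
  Let $j=e(X,Y)$.
  The star partitions for $X$ and~$Y$ consist of the old stars restricted to $\partial X$ and $\partial Y$ respectively, and of one \emph{new star} formed by the $j$ edges between $X$ and~$Y$ (omitted if $j=0$).
  The new star has centre $a\in Y$, so it costs $j^\alpha$ for~$X$ and $j^\beta$ for~$Y$.

  Name the two sides $Z$ and~$Z'$ so that their restricted old stars have total costs $A\le A'$ respectively, and put $\rho=A/\Psi\le1$.
  For an old star~$S$, let $p_S=|S\cap\partial Z|/|S|$.
  Call~$S$ \emph{shared} if $0<p_S<1$; its centre is then outside~$P$.
  We have
  \[ A=\sum_S p_S^\alpha\psi_S,\qquad A'=\sum_S(1-p_S)^\alpha\psi_S. \]
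  Write $A=A_0+A_1$, where $A_0$ comes from the stars with $p_S=1$ and $A_1$ from the shared stars.
  Finally, let $s=\sum_{S\text{ shared}}p_S\psi_S$, so that $s\le A_1$.

  \begin{claim}\label{clm:j}
    We have $j^\beta<A_0+\frac34s\le A$.
    Moreover $j\le2\Psi$, and $j\le2A$ if $Z=X$.
  \end{claim}
  \begin{claimproof}
    A star with $p_S=1$ has weight at most $|S|=\psi_S^{1/\beta}$ if its centre is in~$P$, and at most $|S|^{1/2}\le\psi_S^{1/\beta}$ otherwise.
    Together, these stars weigh at most $A_0^{1/\beta}$.
    A shared star has $|S|\ge2$, so its part in $\partial Z$ weighs at most $p_S|S|^{1/2}\le\frac34p_S\psi_S$.
    Hence
    \[ j<\omega(\partial Z)\le A_0^{1/\beta}+\tfrac34s. \]
    If $A_0=0$, the first assertion follows from $j^\beta\le j$.
    Otherwise $A_0\ge1$, and it follows because $x^\beta$ has slope at most~$1$ on $[1,\infty)$.

    Let~$C$ be the set of centres of the old stars meeting $\partial X$, and let $Q=X\setminus C$.
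    Then $N(Q)\subseteq C\cup\{a\}$, so Lemma~\ref{lem:fan} gives $j\le e(a,Q)+|C|\le2|C|$.
    Every star costs at least~$1$, so $|C|\le\Psi$, and $|C|\le A$ if $Z=X$.
  \end{claimproof}

  In particular $\Psi_Z\le2A=2\rho\Psi$.
  The next claim shows that the other side becomes cheaper than~$P$.

  \begin{claim}\label{clm:gain}
    There is an absolute constant $\eta>0$ such that $\Psi-\Psi_{Z'}\ge\eta\rho^{1/\alpha}\Psi$.
  \end{claim}
  \begin{claimproof}
    Let $\kappa\le j^\beta$ be the cost of the new star for~$Z'$, and let $g=\Psi-\Psi_{Z'}$.
    From $(1-p)^\alpha\le1-\alpha p$ and Claim~\ref{clm:j}, we get
    \[ g\ge A_0+\alpha s-\kappa>s/5. \]
    By the same claim, $\kappa=j^\alpha\le A^{\alpha/\beta}$ if $Z=Y$, and $\kappa=j^\beta\le(2A)^\beta$ if $Z=X$.
    So there is an absolute constant $L\ge2$ such that $\kappa\le A/4$ whenever $A\ge L$.
    There are three cases.
    \begin{itemize}
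      \item $A_1\ge A/L$.
      H\"older's inequality gives $A_1\le s^\alpha\Psi^{1-\alpha}$.
      Hence $5g\ge s\ge(\rho/L)^{1/\alpha}\Psi$.
      \item $A_1<A/L$ and $A\ge L$.
      Then $g\ge A_0-\kappa\ge A/2-A/4=A/4$.
      \item $A_1<A/L$ and $A<L$.
      Then $A_1<1$, so no star is shared, and $g\ge A_0-j^\beta>0$.
      As $A_0$ is a sum of $\alpha$-th and $\beta$-th powers of positive integers, only finitely many pairs $(A_0,j)$ satisfy $j^\beta<A_0<L$.
      So~$g$ is at least a positive absolute constant~$g_0$, and $g\ge g_0A/L$.
    \end{itemize}
    In the last two cases, we conclude using $A=\rho\Psi\ge\rho^{1/\alpha}\Psi$.
  \end{claimproof}

  Since $\gamma>1/\alpha$, there is an absolute constant $\rho_0>0$ such that $(2\rho)^\gamma\le\eta\rho^{1/\alpha}$ whenever $\rho\le\rho_0$.
  In that case,
  \[ (\Psi_Z/\Psi)^\gamma+(\Psi_{Z'}/\Psi)^\gamma\le(2\rho)^\gamma+1-\eta\rho^{1/\alpha}\le1. \]

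  Suppose now that $\rho>\rho_0$, and let $p=\sum_Sp_S\psi_S/\Psi$.
  By concavity, $A\le p^\alpha\Psi$ and $A'\le(1-p)^\alpha\Psi$.
  Hence both $p$ and $1-p$ are at least $\rho_0^{1/\alpha}$.
  The new star costs at most $\theta\Psi$, where $\theta=(2\Psi)^\beta/\Psi$, so
  \[ (\Psi_Z/\Psi)^\gamma+(\Psi_{Z'}/\Psi)^\gamma\le(p^\alpha+\theta)^\gamma+\big((1-p)^\alpha+\theta\big)^\gamma. \]
  For $\theta=0$, the right-hand side is less than~$1$ on the compact range of~$p$, because $\alpha\gamma>1$.
  It therefore stays below~$1$ on this range for all sufficiently small~$\theta$, that is, whenever $\Psi$ is at least some absolute constant~$\Psi_0$.
\end{proof}

\section{Graphs excluding a minor}\label{sec:minors}
We now use separators to find a small set that violates Proposition~\ref{prop:boundary}.
There is a positive integer $D=O(t^{3/2})$ such that every $n$-vertex graph with no $K_t$ minor satisfies the following.
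\begin{itemize}
  \item[(a)] It has at most $Dn$ edges.
  \item[(b)] For each $m\ge1$, deleting some set of at most $Dn/\sqrt m$ vertices leaves components with at most~$m$ vertices.
\end{itemize}
Property~(a) is Theorem~\ref{thm:edges}.
Property~(b) follows from Theorem~\ref{thm:separator} by the argument of Lipton and Tarjan~\cite{LT}.
As long as some component has $k>m$ vertices, delete a separator from it, and charge $t^{3/2}/\sqrt k$ to each of its vertices.
Each vertex is charged at most $t^{3/2}m^{-1/2}\sum_{i\ge0}(2/3)^{i/2}\le6t^{3/2}/\sqrt m$ in total.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let~$\ell$ be the least integer greater than $(40\Lambda D^4)^2$, and let $r=\ell^6=O(t^{72})$.
  We show that every graph with no $K_t$ minor has a good family, and hence has basis number at most $2r^{18}=O(t^{1296})$.

  Suppose not, and let~$G$ be a counterexample with the least number~$n$ of vertices.
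  Then~$G$ is critical.
  Applying~(b) twice, we obtain sets $S\subseteq S'$ with
  \[ |S|\le Dn/\ell^3,\qquad |S'|\le2Dn/\ell, \]
  such that the components of $G-S$ have at most~$r$ vertices, and those of $G-S'$ have at most $\ell^2$.
  Call the latter \emph{pieces}.
  As~$G$ is connected and $n>r$, every piece has a neighbour in~$S'$.

  \begin{claim}\label{clm:components}
    There are at most $3D|S'|$ pieces.
  \end{claim}
  \begin{claimproof}
    Build a graph~$J$ on~$S'$, starting with no edges.
    Go through the pieces in turn.
    If a piece has two neighbours that are not yet adjacent in~$J$, \emph{use} it to add the edge between them.
    Then~$J$ is a minor of~$G$, so at most $D|S'|$ pieces are used.
    The neighbourhood of each unused piece is a clique of~$J$.

    By~(a), we can order~$S'$ so that each vertex has at most $2D$ later neighbours in~$J$.
    Assign each unused piece to its first neighbour.
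    If some vertex~$b$ received $2D+1$ pieces, their union~$Q$ would satisfy $|Q|\le(2D+1)\ell^2\le r$ and $e(b,Q)>2D\ge|N(Q)\setminus\{b\}|$.
    This contradicts Lemma~\ref{lem:fan}, so at most $2D|S'|$ pieces are unused.
  \end{claimproof}

  Contracting every piece and applying~(a), we deduce that
  \begin{equation}\label{eq:nbrs}
    \sum_{Q\text{ a piece}}|N(Q)|\le D(1+3D)|S'|\le 8D^3n/\ell.
  \end{equation}

  \begin{claim}\label{clm:edges}
    At most $20D^4n/\ell$ edges have an end in~$S$.
  \end{claim}
  \begin{claimproof}
    At most $D|S'|\le2D^2n/\ell$ edges have both ends in~$S'$.
    The other edges to be counted join~$S$ to a piece.

    A piece~$Q$ with at most $2D$ neighbours in~$S$ sends at most $2D|N(Q)|$ edges to~$S$, by Lemma~\ref{lem:fan}.
    By~\eqref{eq:nbrs}, such pieces account for at most $16D^4n/\ell$ edges.

    Let~$k$ be the number of remaining pieces.
    Contracting them and applying~(a) gives $2Dk\le D(k+|S|)$, so $k\le|S|$.
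    These pieces and~$S$ together have at most $2\ell^2|S|$ vertices, and so span at most $2D^2n/\ell$ edges.
  \end{claimproof}

  The components of $G-S$ cover at least $n/2$ vertices.
  By Claim~\ref{clm:edges}, one of them has a vertex set~$P$ with
  \[ d(P)\le40D^4|P|/\ell\le|P|\le r. \]
  This set is small, so Proposition~\ref{prop:boundary} gives
  \[ |P|\le\Lambda\,r^{1/12}\,d(P)\le\frac{40\Lambda D^4}{\sqrt\ell}\,|P|<|P|, \]
  a contradiction.
\end{proof}

\section{Further discussion}\label{sec:discussion}

\paragraph{Bounds}
We have not tried to optimise the exponent, and the constant~$\Lambda$ is very large.
Graphs of treewidth~$k$ have no $K_{k+2}$ minor, so Theorem~\ref{thm:main} gives a polynomial bound for them too.
It is weaker than the bound $O(k^5)$ obtained in~\cite{GG,MMY}.

\paragraph{Future directions}
The lower bound noted in~\cite{GG} is $\Omega(\log t)$, and it remains open whether a polylogarithmic upper bound holds.
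Our argument contracts sets whose size is polynomial in~$t$, and its bound is polynomial in that size.
Going below a polynomial would require changing one of these two features.

\end{document}
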